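\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Lines on rational complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A line on a singularity is a smooth curve through the singular point. We study
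the existence and the number of families of lines on complete intersections of
any dimension. For rational singularities we prove that the families of arcs
correspond bijectively to the families of jets of any high order. This answers
a question of Mourtada and computes the line index. In codimension $r$, every
arc through the singular point is a limit of lines as soon as the minimal
exponent is at least $2r$. For non-degenerate singularities it suffices that
the exponent exceeds $7r/6$, and no smaller constant guarantees even one line.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,O)\subset(\C^n,O)$ be a complete intersection singularity of
codimension $r$ and embedding dimension $n$, defined by polynomials. Following
Jiang and Oka \cite{JO}, a {\it line} on $X$ is a germ at $O$ of a smooth
analytic curve in $X$ which is not contained in $\Sing X$. A singularity need
not have any line; the first example is $E_8$.

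On a surface, lines are detected by the exceptional curves along which the
maximal ideal vanishes to order one (Gonzalez-Sprinberg and Lejeune-Jalabert
\cite{GL}). Lines on simple singularities were classified in \cite{JS}. In
\cite{JO}, the number of such curves on the minimal resolution is called the
line index, and it is studied for non-degenerate surfaces by toric methods.

In higher dimension there is no minimal resolution, and we use arcs instead.
The irreducible components of the space of arcs on $X$ through $O$ are called
the {\it Nash families} (\cite{Na}). We define the {\it line index} $\rho(X,O)$
as the number of Nash families whose general arc is smooth and not contained in
$\Sing X$. For normal surfaces this is the index of \cite{JO}, by the solution
of the Nash problem \cite{FP}. We say that {\it lines are dense} on $(X,O)$ if
the parametrized lines are Zariski dense in the space of arcs through $O$.
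Beyond surfaces, Nash families do not match essential divisors (\cite{IK}), and
they have been described for special classes, such as toric and $cA$
singularities (\cite{IK,JK}).

Our first result concerns the number of families. Mourtada
\cite[Question 4.5]{Mo} asked whether, on a local complete intersection with
rational singularities, there are as many families of $m$-jets through the
singular locus as Nash families when $m$ is large. He proved this for rational
double points. De Fernex and Wang \cite{dFW} constructed an injection from
families of arcs to families of jets, and proved its surjectivity for isolated
higher compound Du Val singularities. We show that the answer is always
affirmative (Theorem~\ref{jets}). Thus $\rho(X,O)$ can be read off from one jet
scheme (Corollary~\ref{index}).

Our other results concern existence. They are stated in terms of the minimal
exponent $\ta$ of $X$ at $O$ (\cite{CDMO}). For an isolated hypersurface
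singularity $\ta$ is the smallest spectral number, so it is $\sum 1/a_i$ for
$\sum z_i^{a_i}$. The singularity is rational exactly when $\ta>r$. We prove
the following, with no restriction on $n$ or on the singular locus.
\begin{itemize}
\item[1)] If $\ta\ge 2r$, then lines are dense (Theorem~\ref{general}). In
particular this holds for every $1$-Du Bois hypersurface singularity.
\item[2)] If $X$ is non-degenerate and $\ta>7r/6$, then lines are dense
(Theorem~\ref{nondeg}).
\item[3)] For every $r$ there are non-degenerate isolated terminal
singularities with no line at all and with $\ta$ arbitrarily close to $7r/6$
(Theorem~\ref{sharp}).
\end{itemize}
Non-degeneracy cannot be dropped from 2), by Example~\ref{degenerate}. We do
not determine the best constant in 1).

\section{Tubes around families of arcs}\label{tubes}

In this section and the next, $V\subset\C^n$ is a principal Zariski open set,
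$f=(f_1,\dots,f_r)$ are polynomials, and the scheme $X=\{f=0\}\subset V$ is an
irreducible variety of codimension $r$ with rational singularities. We fix a
proper closed subset $\Sigma\subset X$. Let $J$ be the Jacobian matrix of $f$
and $\Jac$ the ideal of its $r\times r$ minors. We write $X_m$ for the scheme
of $m$-jets ($m\le\infty$), and $X_m^\Sigma$ for the jets based on $\Sigma$. Put
$R=\C[[t]]$ and
\[
C_M=\{\ga\in V_\infty\mid \ga(0)\in\Sigma,\ \ord f_j(\ga)\ge M\text{ for all }j\}.
\]
Then $C_\infty=X_\infty^\Sigma$. For finite $M$, the set $C_M$ is the inverse
image of $X_{M-1}^\Sigma$ in $V_\infty$, and their irreducible components
correspond. A {\it cylinder} is the inverse image of a constructible set of
jets, and its codimension is taken in $V_\infty$. For an irreducible set $W$ of
arcs, $\ord_W\fb$ denotes the order of an ideal $\fb$ along its generic arc. An
arc is {\it smooth} if $\ga'(0)\ne0$. The log discrepancy of a prime divisor
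$E$ over $X$ is denoted by $a(E)$.

We use two known facts.
\begin{itemize}
\item[(J1)] $X_m$ is irreducible of dimension $(m+1)(n-r)$ (\cite{Mu}).
\item[(J2)] Let $\fb$ be an ideal which does not vanish identically on $X$, and
let $c,\mu\ge0$. If $a(E)\ge c\ord_E\fb+\mu$ for every $E$ with center in
$\Sigma$, then every irreducible cylinder $W\subset C_M$ satisfies
$\codim W\ge rM+c\ord_W\fb+\mu$.
\end{itemize}
Fact (J2) is inversion of adjunction \cite{EM}, combined with the description
of minimal log discrepancies by contact loci \cite{EMY,ELM}.

\begin{Lemma}\label{bounded}
If $\fb$ does not vanish identically on $X$, then $\ord_W\fb$ is bounded as $W$
runs over the components of all the $C_M$, $M<\infty$.
\end{Lemma}
\begin{proof}
Since $X$ is canonical, (J2) applies with $\mu=0$ and some $c>0$. On the other
hand $\codim W\le n+rM$ by Krull's theorem. Hence $\ord_W\fb\le n/c$.
\end{proof}

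Next we recall Tougeron's form of Newton's lemma.

\begin{Lemma}\label{newton}
Let $B$ be $\C\{t\}$ or a formal power series ring in $t$ over a $\C$-algebra.
Let $\De$ be the minor of $J$ given by a set $I$ of $r$ coordinates. Suppose
that $\ga\in B^n$, that $\delta=\De(\ga)$ is not a zero divisor, and that
$G-f(\ga)\in\delta^2t^lB^r$ with $l\ge1$. Then there is a unique $u\in tB^I$
with $f(\ga+\delta u)=G$. Moreover $u\in t^lB^I$.
\end{Lemma}
\begin{proof}
Write $f(\ga+\delta u)=f(\ga)+\delta J_I(\ga)u+\delta^2Q(u)$, where all terms
of $Q$ have degree at least two. If $J_I^*$ is the adjugate of $J_I(\ga)$, the
equation is equivalent to $u+J_I^*Q(u)=J_I^*(G-f(\ga))/\delta^2$. Now apply the
implicit function theorem.
\end{proof}

We denote the solution $\ga+\delta u$ by $\sigma(\ga,G)$. For $2e<M\le\infty$ put
\[
Z_M=Z_M(e,\De)=\{\ga\in C_M\mid \ord_\ga\Jac=\ord\De(\ga)=e\}.
\]
Let $M$ be finite. Applying Lemma~\ref{newton} to the universal arcs, we get an
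isomorphism of reduced schemes
\begin{equation}\label{product}
\sigma:Z_\infty\times t^MR^r\longrightarrow Z_M,\qquad
\sigma(\ga,G)\equiv\ga \bmod t^{M-e},
\end{equation}
with inverse $\ga\mapsto(\sigma(\ga,0),f(\ga))$. As $Z_M$ is a cylinder,
$Z_\infty$ has finitely many components $T$. The components of $Z_M$ are the
{\it tubes} $T_M:=\sigma(T\times t^MR^r)$, and $T=T_M\cap X_\infty$.

Let $e_0$ be the bound of Lemma~\ref{bounded} for $\fb=\Jac$. Let $\mathcal T$
be the finite set of components of all the $Z_\infty(e,\De)$ with $e\le e_0$,
each taken together with its pair $(e,\De)$.

\begin{Proposition}\label{dense}
\begin{itemize}
\item[1)] For $2e_0<M<\infty$, every component of $C_M$ is of the form
$\overline{T_M}$ with $T\in\mathcal T$.
\item[2)] Every component of $C_\infty$ is of the form $\overline T$ with
$T\in\mathcal T$. In particular it is not contained in $(\Sing X)_\infty$.
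\item[3)] Let $\Sigma=\{O\}$. If for all large $M$ every component of $C_M$
contains a smooth arc, then lines are dense.
\end{itemize}
\end{Proposition}
\begin{proof}
For a component $W$ of $C_M$, take $e=\ord_W\Jac$ and a minor $\De$ of this
order on $W$. Then $W\cap Z_M$ is dense in $W$ and is a component of $Z_M$.
This proves 1).

Let $U\subset V_\infty$ be an open set which meets $C_\infty$ and is defined by
conditions modulo $t^l$, with $l\ge2$. Take $M\ge l+2e_0$. Then $U$ meets a
component $\overline{T_M}$ of $C_M$, so the cylinder $U\cap T_M$ contains a
polynomial arc $\ga$. The arc $\sigma(\ga,0)$ is convergent and lies in
$U\cap T$. Thus the union of the $T\in\mathcal T$ is dense in $C_\infty$, which
gives 2). In the situation of 3) we may choose $\ga$ smooth, and then
$\sigma(\ga,0)$ parametrizes a line.
\end{proof}

\section{Jet schemes and the computation of $\rho(X,O)$}

We have to show that a deformation of a family of arcs extends to its thin
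tubes. The difficulty is that the deformed arcs may return to $\Sing X$ at
times $t\ne0$, where Newton's lemma gives nothing. We shall see that the
conditions imposed at these times form a complete intersection, so that they
remain solvable after a small perturbation.

\subsection{A perturbation lemma}
Let $K\supset\C$ be an algebraically closed field and $\Lambda=K[[\eps]]$. We
write $\Lambda'$ for a ring of the form $K[[\eps^{1/l}]]$. The following is a
formal version of Rouch\'e's theorem.

\begin{Lemma}\label{rouche}
Let $y=(y_1,\dots,y_s)$. Suppose that $h_1,\dots,h_c\in(y)\Lambda[[y]]$
generate an ideal of height $c$ in $\Lambda[[y]]_{(y)}$. For every $b\ge1$
there is an $N$ such that every system $\tilde h\equiv h\bmod(\eps,y)^N$ has a
zero in $(\eps^b\Lambda')^s$ for some $\Lambda'$.
\end{Lemma}
\begin{proof}
Adding equations, we may assume $c=s$. Then $wy_i^D\in(h)$ for all $i$, with
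some $w\notin(y)$ and $D\ge1$. Increase $b$ so that $b>\ord_\eps w(\eps,0)$,
and substitute $y=\eps^bx$. In $\Lambda[[x]]$ the element $w$ is a power of
$\eps$ times a unit. Hence $\eps^{b'}x_i^D\in(h)$ for some $b'$.

Put $N=b'+1$, so that $\tilde h=h+\eps^{b'+1}u$ with $u\in\Lambda[[x]]^s$. In
$\Lambda[[x,\lambda]]$ choose a minimal prime $\mathfrak p$ of
$(h+\lambda\eps^{b'}u)$ contained in $(x,\lambda)$. The quotient $S$ by
$\mathfrak p$ has dimension at least $2$, by Krull's theorem. Since
$\eps\notin\mathfrak p$, we have $x_i^D\in\mathfrak p+(\lambda)$. So $S$ is
finite over $K[[\eps,\lambda]]$, and it contains this ring by dimension. The
quotient of $S$ by a prime lying over $(\lambda-\eps)$ is a finite extension of
$\Lambda$, and so it embeds in some $\Lambda'$. The image of $\eps^bx$ is the
required zero.
\end{proof}

\subsection{Deformation of wedges}
The congruences modulo $p$ and $p^2$ below are modelled on those in Drinfeld's
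proof of the Grinberg--Kazhdan theorem \cite{Dr}.

\begin{Proposition}\label{wedge}
Let $\Phi\in\Lambda[[t]]^n$ satisfy $f(\Phi)=0$ and $\Phi(0,0)\in V(K)$. Put
$\ga=\Phi|_{\eps=0}$ and assume that $e=\ord\De(\ga)$ is finite. Then there is
an $M_0$ with the following property. For every $G\in t^{M_0}K[[t]]^r$ there
are $\Lambda'$ and $\tilde\Phi\in\Lambda'[[t]]^n$ such that
\[
f(\tilde\Phi)=G,\qquad \tilde\Phi\equiv\Phi\bmod t^{e+1},\qquad
\tilde\Phi|_{\eps=0}=\sigma(\ga,G).
\]
\end{Proposition}
\begin{proof}
By Weierstrass preparation, $\De(\Phi)$ is a unit times $t^{e-d}q$, where
$q\in\Lambda[t]$ is a distinguished polynomial of degree $d$ and $q(0)\ne0$.
Put $b=3e+1$. By Weierstrass division,
\[
\Phi=\Phi_0+t^bq^2\Phi_1,\qquad\Phi_0\in\Lambda[t]^n .
\]
Let $p$ be an unknown monic polynomial of degree $d$, and let $\eta$ be an
unknown $n$-tuple of polynomials of degree less than $2d$. Let $y$ consist of
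the $(2n+1)d$ coefficients of $p-q$ and $\eta$. The congruences
\begin{equation}\label{cong}
\De(\Phi_0+t^b\eta)\equiv0\bmod p,\qquad f(\Phi_0+t^b\eta)\equiv0\bmod p^2
\end{equation}
amount to a system $h$ of $(2r+1)d$ equations in $\Lambda[y]$, which vanish at
$y=0$. (If $d=0$ there are no unknowns and no equations.)

We claim that $(h)$ has height $(2r+1)d$ in $\Lambda[[y]]_{(y)}$. The
completion of this ring is $K((\eps))[[y]]$. So it suffices to show that, over
an algebraic closure of $K((\eps))$, the variety \eqref{cong} has dimension at
most $2d(n-r)$ at $y=0$. We may restrict to the Zariski open set on which every
root $\tau$ of $p$ satisfies $\tau\neq0$ and $(\Phi_0+t^b\eta)(\tau)\in V$.
This set contains $y=0$, because the roots of $q$ are non-zero and have
positive valuation.

Fix $p=\prod_{i=1}^\kappa(t-\tau_i)^{j_i}$ with distinct $\tau_i\ne0$. By the
Chinese remainder theorem, giving $\eta$ is the same as giving the
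$(2j_i-1)$-jets of $\Phi_0+t^b\eta$ at all the $\tau_i$. By \eqref{cong}, the
$i$-th jet lies in $X_{2j_i-1}$ and is based on $\{\De=0\}$. Since $\De$ does
not vanish identically on $X$, (J1) shows that such jets form a set of
dimension at most $2j_i(n-r)-1$. So the admissible $\eta$ form a set of
dimension at most $2d(n-r)-\kappa$. The polynomials $p$ with $\kappa$ distinct
roots depend on $\kappa$ parameters, and the claim follows.

Now replace $f(\Phi_0+t^b\eta)$ in \eqref{cong} by $f(\Phi_0+t^b\eta)-G$, and
take remainders by Weierstrass division over $\Lambda[[y]]$. Since
$p^2\equiv t^{2d}\bmod(\eps,y)$, this changes $h$ by elements of $(\eps,y)^N$
provided $M_0\ge2dN$. By Lemma~\ref{rouche} there is an $M_0\ge b$,
independent of $G$, such that the new system has a solution over some
$\Lambda'$ with $y\equiv0\bmod\eps$ and $p(0)\ne0$. Put
\[
\Psi=\Phi_0+t^b\eta+t^bp^2\Phi_1 .
\]
Then $\Psi\equiv\Phi\bmod t^b$ and $\Psi|_{\eps=0}=\ga$. The series $\De(\Psi)$
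is divisible by the coprime elements $t^{e-d}$ and $p$. Setting $\eps=0$, we
see that it is a unit times $t^{e-d}p$. Likewise $f(\Psi)-G$ is divisible by
$t^bp^2$, hence by $t^{e+1}\De(\Psi)^2$. Lemma~\ref{newton} now gives
$\tilde\Phi=\sigma(\Psi,G)$, and its uniqueness statement identifies
$\tilde\Phi|_{\eps=0}$ with $\sigma(\ga,G)$.
\end{proof}

\subsection{Families of jets and families of arcs}

\begin{Theorem}\label{jets}
Let $X$ be a complex variety which is a local complete intersection with
rational singularities, and let $\Sigma\subset X$ be a proper closed subset.
For all sufficiently large $m$, truncation induces a bijection between the
irreducible components of $X_\infty^\Sigma$ and those of $X_m^\Sigma$.
\end{Theorem}
\begin{proof}
Cover $X$ by finitely many open sets of the kind considered in \S\ref{tubes}.
By Proposition~\ref{dense}, no component of $X_\infty^\Sigma$ lies in
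$(\Sing X)_\infty$. For such components and large $m$, de Fernex and Wang
\cite[\S4]{dFW} proved that each one maps into a unique component of
$X_m^\Sigma$, and that the resulting map is injective. Surjectivity can be
checked on each set of the cover. Since $\mathcal T$ is finite and
$T\subset T_M$, Proposition~\ref{dense} reduces it to the following assertion:
\begin{quote}
{\it If $T\in\mathcal T$ and $\overline T$ is not a component of $C_\infty$,
then $\overline{T_M}$ is not a component of $C_M$ for any large $M$.}
\end{quote}

Let $(e,\De)$ be the pair of $T$, and let $N\supsetneq\overline T$ be a
component of $C_\infty$. The set $T=T_M\cap X_\infty$ is an irreducible locally
closed cylinder in $X_\infty$, and it is not contained in $(\Sing X)_\infty$.
So $\overline T$ is generically stable, and Reguera's curve selection lemma
\cite{Re} applies. It gives a field $K_0$ and $\Phi\in K_0[[\eps,t]]^n$ such
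that $\ga=\Phi|_{\eps=0}$ lies over the generic point of $T$, while $\Phi$,
viewed as an arc over $K_0((\eps))$, lies in $N\setminus\overline T$.

Along this last arc we have $\ord\Jac\le\ord\De\le e$. If $\ord\Jac$ were equal
to $e$, the arc would be a point of $Z_\infty(e,\De)\setminus T$ specializing
to the generic point of the component $T$. This is impossible, so $\ord\Jac<e$.

Let $K$ be an algebraic closure of $K_0(g_{j,s})$, where the $g_{j,s}$
($1\le j\le r$, $s\ge0$) are indeterminates. Take $M_0$ from
Proposition~\ref{wedge}. For $M\ge M_0$ put $G_j=t^M\sum_sg_{j,s}t^s$. By
\eqref{product}, $\sigma(\ga,G)$ lies over the generic point of $T_M$. The
series $\tilde\Phi$ defines an arc over the fraction field of $\Lambda'$ which
specializes to this point. Since $f(\tilde\Phi)=G$ and
$\tilde\Phi\equiv\Phi\bmod t^{e+1}$, this arc belongs to $C_M$ and has
$\ord\Jac<e$. Hence it is not in $\overline{T_M}$, and the assertion follows.
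\end{proof}

\begin{Corollary}\label{index}
Let $(X,O)$ be a rational complete intersection singularity and let $m$ be
large. Then $\rho(X,O)$ is the number of components of $X_m^O$ which contain a
smooth jet. Lines are dense if and only if all the components do.
\end{Corollary}
\begin{proof}
The bijection matches $\overline T$ with $\overline{T_{m+1}}$. By
\eqref{product}, one of them contains a smooth arc if and only if the other
does. For the last statement use also Proposition~\ref{dense}, 3).
\end{proof}

\section{Existence of lines}

\subsection{The minimal exponent}
From now on $\Sigma=\{O\}$ and $f_j\in\fm^2$ for all $j$, where $\fm$ is the
ideal of $O$. A {\it covector} is a tuple $P=(p_1,\dots,p_n)$ of positive
integers. Let $d_j(P)$ be the least $P$-weight of a monomial of $f_j$, and let
$f_{j,P}$ be the corresponding face function. Put $|P|=\sum p_i$ and
$d(P)=\sum d_j(P)$. The log discrepancy of a divisor $E$ over $\C^n$ is denoted
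by $A(E)$. We need only the following properties of the minimal exponent $\ta$
of the complete intersection $X$ at $O$.
\begin{itemize}
\item[(E1)] $\ta>r$ if and only if $X$ has rational singularities near $O$
(\cite[Corollary 1.7]{CDMO}).
\item[(E2)] For an integer $k\ge0$, we have $\ta\ge r+k$ if and only if, near
$O$, the term $F_k$ of the Hodge filtration on $\mathcal H^r_X(\mathcal O_V)$
is the annihilator of $(f)^{k+1}$ (\cite[Theorem 1.3]{CDMO}). Equivalently, $X$
is $k$-Du Bois near $O$ (\cite{MP2}).
\item[(E3)] $\ta\le r+(|P|-d(P))/\max_jd_j(P)$ for every covector $P$
(\cite[\S1]{CDM}).
\item[(E4)] Let $\fa\subset\fm^2$ be an ideal with zero set $\{O\}$, and let
the $f_j$ be general linear combinations of given generators of $\fa$. Then $X$
has an isolated singularity and $\ta\ge\min_EA(E)/\ord_E\fa$. If this minimum
exceeds $r$, then all log discrepancies of $X$ over $O$ are at least
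$\min_E(A(E)-r\ord_E\fa)$. Here $E$ runs over the divisors over $\C^n$ with
center $O$.
\end{itemize}
To see (E4), take a log resolution of $\fa$ which is an isomorphism outside
$O$. By Bertini's theorem the strict transform $\tilde X$ is smooth and
transversal to the exceptional strata, and $(f)$ pulls back to
$\fa\cdot I_{\tilde X}$. So this is a strong factorizing resolution of $X$. The
first bound is the one proved for such resolutions in \cite[\S1]{CDM}, and the
second follows by adjunction.

When $\ta>r$, we shrink $V$ so that \S\ref{tubes} applies. Let $L_P$ be the
linear space of arcs with $\ord\ga_i\ge p_i$ for all $i$. It has codimension $|P|$.

\begin{Lemma}\label{count}
Let $W$ be a component of $C_M$ contained in $L_P$, with $M\ge\max_jd_j(P)$.
Then for every complex arc $\ga\in W$,
\[
|P|+\rank\bigl(J(\ga):L_P\to(R/t^M)^r\bigr)\le\codim W\le|P|+rM-d(P).
\]
\end{Lemma}
\begin{proof}
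The set $W$ is a component of $L_P\cap C_M$, which is cut out in $L_P$ by
$\sum_j(M-d_j(P))$ coefficients of the $f_j(\ga)$. The upper bound is Krull's
theorem. The lower bound is the codimension of the Zariski tangent space at $\ga$.
\end{proof}

\subsection{Higher Du Bois singularities}
The next proof uses the description of Hodge filtrations by logarithmic forms,
as in Musta\c t\u a and Popa \cite{MP1}.

\begin{Proposition}\label{hodge}
Suppose that $\ta\ge r+k$ for an integer $k\ge1$. Then
$r\,a(E)\ge k\ord_E\Jac$ for every prime divisor $E$ over $X$ with center $O$.
\end{Proposition}
\begin{proof}
Shrink $V$ so that (E2) holds on it, and put $U=X\setminus\Sing X$. Take a
projective resolution $Y\to X$ which is an isomorphism over $U$, such that
$D=Y\setminus U$ is a simple normal crossing divisor having $E$ as a component.
Let $g:Y\to V$ and $j:V\setminus\Sing X\to V$ be the natural maps.

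The right $\mathcal D_V$-modules $\mathcal M=\mathcal H^r_X(\omega_V)$ and
$\mathcal N=\mathcal H^0g_+\omega_Y(*D)$ underlie mixed Hodge modules
(\cite{Sa}). Outside $\Sing X$ both are the direct image of $\omega_U$. We
index their Hodge filtrations so that there the first non-zero term is
$F_0=\omega_U$. Then $\mathcal N=\mathcal H^0j_*j^*\mathcal M$, and the
adjunction morphism sends $F_k\mathcal M$ to $F_k\mathcal N$.

By the filtered logarithmic resolution of $\omega_Y(*D)$
(\cite[Proposition 3.1]{MP1}), $F_k\mathcal N$ is the image of
$R^0g_*\mathcal K^\bullet$, where
\[
\mathcal K^\bullet=\bigl[\cdots\to
\Omega_Y^{n-r-1}(\log D)\otimes g^*F_{k-1}\mathcal D_V\to
\omega_Y(D)\otimes g^*F_k\mathcal D_V\bigr]
\]
ends in degree $0$. The edge map
$R^0g_*\mathcal K^\bullet\to g_*\mathcal H^0(\mathcal K^\bullet)$ is an
isomorphism outside $\Sing X$. Therefore the restriction to $U$ of any section
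of $F_k\mathcal M$ is represented by a section of
$\omega_Y(D)\otimes g^*F_k\mathcal D_V$ which is regular at the generic point
of $E$.

We pass to symbols. On $U$ we have
$F_k/F_{k-1}=\omega_U\otimes\Sym^k\mathcal O_U^r$, where the normal bundle is
trivialized by $f$. The symbol of an operator is sent to this quotient by
$\Sym^kJ$. By (E2), $F_k\mathcal M$ contains the classes of
$dz/(f_1^{\beta_1+1}\cdots f_r^{\beta_r+1})$ with $|\beta|=k$. Up to non-zero
constants, their symbols are the products of a generator $\Omega$ of $\omega_X$
with the monomial basis of $\Sym^k\mathcal O^r$.

Let $u$ be a uniformizer of $S=\mathcal O_{Y,E}$. Then $\Omega$ is $u^{a(E)}$
times a generator of $\omega_Y(D)$. It follows that $u^{a(E)}$ kills the
cokernel of $\Sym^kJ:\Sym^kS^n\to\Sym^kS^r$. Let $u^{e_1},\dots,u^{e_r}$ be the
elementary divisors of $J$ over $S$, with $e_r$ the largest exponent. The
cokernel has $S/u^{ke_r}$ as a summand, so $a(E)\ge ke_r$. Finally
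$re_r\ge\sum e_i=\ord_E\Jac$.
\end{proof}

\begin{Theorem}\label{general}
If $\ta\ge2r$, then lines are dense on $(X,O)$. In particular $X$ has a line,
and $\rho(X,O)$ is the number of all Nash families.
\end{Theorem}
\begin{proof}
Let $W$ be a component of $C_M$ with $M$ large, and put $e=\ord_W\Jac$.
Lemma~\ref{count} with $P=(1,\dots,1)$ gives
\begin{equation}\label{upper}
\codim W\le n+rM-2r.
\end{equation}
By Proposition~\ref{hodge} with $k=r$ and by (J2), $\codim W\ge rM+e$. Hence
$e\le n-2r$.

Suppose that $W$ has no smooth arc, so that $W\subset L_{(2,\dots,2)}$. For a
general $\ga\in W$, the elementary divisors $t^{e_i}$ of $J(\ga)$ satisfy
$\sum e_i=e$. The rank of $J(\ga):t^2R^n\to(R/t^M)^r$ is therefore at least
$r(M-2)-e$. Lemma~\ref{count} gives $\codim W\ge2n+rM-2r-e$. Together with
\eqref{upper} this says $e\ge n$, a contradiction. We conclude by
Proposition~\ref{dense}, 3).
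\end{proof}

\subsection{Non-degenerate singularities}
We call $X$ {\it non-degenerate} (\cite{Kh}) if, for every covector $P$, the
differentials of $f_{1,P},\dots,f_{r,P}$ are independent at each common zero of
these functions in $(\C^*)^n$.

\begin{Theorem}\label{nondeg}
If $X$ is non-degenerate and $\ta>7r/6$, then lines are dense on $(X,O)$.
\end{Theorem}
\begin{proof}
By (E3), every covector satisfies
\begin{equation}\label{big}
|P|-d(P)>\tfrac r6\max_jd_j(P)\ge\tfrac16d(P).
\end{equation}
Let $W$ be a component of $C_M$ and put $p_i=\ord_Wz_i$. No coordinate vanishes
identically on $X$, because $(f)\subset\fm^2$. By Lemma~\ref{bounded},
$P=(p_1,\dots,p_n)$ is bounded independently of $M$ and $W$. So for large $M$
we have $d_j(P)<M$ for all $j$.

The leading coefficients of a general $\ga\in W$ then form a common zero of the
$f_{j,P}$ in the torus. By non-degeneracy and Nakayama's lemma, $J(\ga)$ maps
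$L_P$ onto $\bigoplus_jt^{d_j(P)}R$. Lemma~\ref{count} gives
$\codim W=|P|+rM-d(P)$. If $Q$ is a covector with $q_i\le p_i$ for all $i$,
then $W\subset L_Q$. The upper bound of the same lemma yields
\begin{equation}\label{krull}
|P|-|Q|\le d(P)-d(Q).
\end{equation}
For $q_i=\lceil p_i/2\rceil$ we have $d(Q)\ge d(P)/2$, and for
$q_i=\lceil p_i/3\rceil$ we have $d(Q)\ge d(P)/3$. Adding these two instances
of \eqref{krull}, we get
\[
|P|+\sum_i\bigl(\lfloor p_i/2\rfloor-\lceil p_i/3\rceil\bigr)
\le\bigl(\tfrac12+\tfrac23\bigr)d(P)=\tfrac76d(P).
\]
By \eqref{big}, the sum over $i$ is negative. But
$\lfloor p/2\rfloor\ge\lceil p/3\rceil$ for every integer $p\ge2$. So some
$p_i$ equals $1$, and Proposition~\ref{dense}, 3) applies.
\end{proof}

\begin{Corollary}
Under the assumptions of Theorem~\ref{general} or Theorem~\ref{nondeg}, the
number of Nash families is bounded in terms of $n$ alone.
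\end{Corollary}
\begin{proof}
Let $W$ be a component of $C_M$ with $M$ large, and put $e=\ord_W\Jac$. In the
first case we found $e<n$. In the second case, \eqref{krull} with
$Q=(1,\dots,1)$ and \eqref{big} give $e\le d(P)<6n$. By Theorem~\ref{jets} and
\eqref{product}, it remains to bound the number of components of
$Z_{2e+1}(e,\De)$. This set is open in a set defined by equations of degree at
most $2e$ in $2en$ coefficients, so B\'ezout's theorem applies.
\end{proof}

Rationality alone does not give such a bound: the surface $A_k$ has $k$ Nash
families.

\subsection{Singularities without lines}
A Brieskorn polynomial has no line if the pairwise least common multiples of
its exponents exceed the largest exponent. For such exponents Schinzel and
Szekeres \cite{SS} proved $\sum1/a_i\le31/30$, the value of $E_8$. To approach
$7/6$ we add monomials which raise $\ta$ but are never dominant along a smooth arc.

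\begin{Theorem}\label{sharp}
For every $r\ge1$ and $k\ge4$ there is a non-degenerate isolated complete
intersection singularity of codimension $r$ in $\C^{3kr}$ which contains no
smooth formal arc through $O$ and satisfies
\[
\ta\ge r\,\frac{7k-1}{6k+2}.
\]
Its log discrepancies over $O$ are at least $rk(k-3)/(3k+1)$. In particular it
is terminal for $k\ge7$.
\end{Theorem}
\begin{proof}
Consider the set of $3k$ integers
\[
\mathcal A=\{2k,2k+1,\dots,4k-1\}\cup\{4k+1,4k+3,\dots,6k-1\}.
\]
The proper multiples of its elements which are less than $6k$ are
$4k,4k+2,\dots,6k-2$, each occurring once. So every integer $s$ with
$2k\le s<6k$ is a multiple of exactly one element of $\mathcal A$.

Put $n=3kr$, and let $a_1\le\dots\le a_n$ list each element of $\mathcal A$
exactly $r$ times. For $2k\le s<6k$ let $Q(s)$ be the covector with entries
$\lceil s/a_i\rceil$. It is the sum of the characteristic vectors of three
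initial segments of $\{1,\dots,n\}$: the whole set, $\{i\mid a_i<s\}$ and
$\{i\mid 2a_i<s\}$. Counting the multiples less than $s$, we find
\[
|Q(s)|=n+r(s-2k)=r(s+k).
\]

Put $\theta=(6k+2)/(r(7k-1))$, so that $r\theta<1$. For $0\le\varphi<1$ define
$\nu(\varphi)\in\{0,1\}^n$ by
\[
\nu(\varphi)_i=\lfloor i\theta+\varphi\rfloor-\lfloor(i-1)\theta+\varphi\rfloor .
\]
The sum of its first $l$ entries is greater than $l\theta-1$. Hence
\begin{equation}\label{hidden}
\langle Q(s),\nu(\varphi)\rangle>r\theta(s+k)-3\ge s\qquad(2k\le s<6k).
\end{equation}
The last inequality holds because it is an equality for $s=6k-1$ and
$r\theta<1$.

Let $\fa$ be generated by the $z_i^{a_i}$ and the finitely many monomials
$z^{\nu(\varphi)}$. By \eqref{hidden} with $s=2k$, we have
$\fa\subset\fm^{2k}$. Let $f_1,\dots,f_r$ be general linear combinations of
these monomials. They define a non-degenerate (\cite{Kh}) isolated singularity.
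Since $\int_0^1\nu(\varphi)\,d\varphi=(\theta,\dots,\theta)$, every divisor $E$
over $\C^n$ with center $O$ satisfies
\[
2k\le\ord_E\fa\le\theta\sum_i\ord_Ez_i\le\theta A(E).
\]
By (E4), $\ta\ge1/\theta$ and the log discrepancies are at least
$2k(1/\theta-r)$. These are the stated bounds.

Finally let $\ga$ be any smooth arc in $\C^n$ through $O$, and put
$s=\min_ia_i\ord\ga_i$. Then $2k\le s<6k$, and $\ga\in L_{Q(s)}$. By
\eqref{hidden}, every $z^{\nu(\varphi)}$ has order greater than $s$ along
$\ga$. The indices $i$ attaining the minimum have $a_i\mid s$, so there are at
most $r$ of them. Any $r$ columns of the general coefficient matrix are
independent. Hence the coefficient of $t^s$ in $f(\ga)$ is not zero, and $\ga$
does not lie on $X$.
\end{proof}

\section{Remarks}

\subsection{The assumptions of Theorem~\ref{nondeg}}
The inequality has to be strict. The surface $D_4:x^3+y^3+z^2=0$ is
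non-degenerate and has $\ta=7/6$. The maximal ideal vanishes to order $2$ along
its central curve, so only three of its four Nash families are families of
lines. The following example shows that non-degeneracy is needed as well.

\begin{Example}\label{degenerate}
On $\C^{21}$ with coordinates $x_1,\dots,x_{14},y_1,\dots,y_7$ put
$g=\sum x_i^3+\sum y_j^2$. Let $f$ be a general linear combination of the
generators of $\fa=(x_i^{21},y_j^{14},g^6)$. We claim that $\ta\ge25/21>7/6$,
but lines are not dense.

For a divisor $E$ over $\C^{21}$ with center $O$ put $p=\min\ord_Ex_i$,
$q=\min\ord_Ey_j$ and $w=\min(3p,2q)\ge2$. Write $\ord_Eg=w+u$. Then
$N:=\ord_E\fa=\min(7w,6w+6u)$. The arcs with these orders have codimension at
least $14p+7q+u$, since the initial form of $g$ has non-zero differential at
their leading coefficients. By \cite{ELM}, therefore,
\[
A(E)\ge14\lceil w/3\rceil+7\lceil w/2\rceil+u
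\ge\tfrac{43}6w+(w+u)\ge\tfrac{25}{21}N .
\]
Distinguishing the cases $6u\ge w$ and $6u<w$, we get
$u-N\ge\lceil w/6\rceil-7w$. Thus
\[
A(E)-N\ge14\lceil w/3\rceil+7\lceil w/2\rceil+\lceil w/6\rceil-7w\ge8 .
\]
Indeed the middle term is at least $4w/3$, and it equals $8,8,15,15$ for
$w=2,3,4,5$. By (E4) and (J2), $\ta\ge25/21$ and every component of $C_M$ has
codimension at least $M+8$.

The arcs with $\ord x_i\ge2$, $\ord y_j\ge3$ and $\ord g\ge7$ form a cylinder
of codimension $50$, on which $\ord f\ge42$. For $M\ge42$ its intersection with
$C_M$ is non-empty and has codimension at most $M+8$. So $C_M$ has a component
without smooth arcs, and the claim follows from Corollary~\ref{index}.
\end{Example}

For arbitrary hypersurfaces, the best constant for the density of lines thus
lies between $25/21$ and $2$.

\subsection{Smooth curves of high contact}
Even when there is no line, a smooth curve can follow $X$ to high order. Here
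no assumption on the singularity is needed.

\begin{Proposition}
For any $f_1,\dots,f_r\in\fm$ there is a smooth arc through $O$ along which all
the $f_j$ have order at least $2\lceil n/r\rceil-1$.
\end{Proposition}
\begin{proof}
Let $M\ge2$ and suppose that a component $W$ of $C_M$ lies in
$L_{(2,\dots,2)}$. It suffices to show that $n\le r\lfloor M/2\rfloor$. The set
$W$ is closed and stable under the connected group of reparametrizations.
Letting $\eps\to0$ in $\ga(\eps t+t^2)$, we see that it is stable under the
linear map $L_{(1,\dots,1)}\to L_{(2,\dots,2)}$ given by
$\ga(t)\mapsto\ga(t^2)$. Let $W'\supset W$ be a component of the inverse image
of $W$ under this map. Then $\codim W'-n\le\codim W-2n$, and
$W'\subset C_{\lceil M/2\rceil}$. So $W$ has codimension at least $n$ in $W'$,
and it is a component of a subset of $W'$ cut out by $r\lfloor M/2\rfloor$
equations.
\end{proof}

The singularities of Theorem~\ref{sharp} attain this bound, and so does
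$z_1^n+z_2^{n+1}+\dots+z_n^{2n-1}$.

\end{document}
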